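\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\uin}{u^{\mathrm{in}}}

\begin{document}
\title[Enhanced dissipation on the $\beta$-plane]{Sharp enhanced dissipation for the 2-D Navier-Stokes equations on the $\beta$-plane with no-slip boundary condition}
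\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relaxation of the 2-D Navier-Stokes equations on the $\beta$-plane in a closed basin with a no-slip coast. In every smooth simply connected basin, the spectral gap of the linearized operator is shown to be of exact order $\nu^{3/5}\beta^{2/5}$ as $\nu/\beta\to0$. The decay estimate holds in any simply connected or Lipschitz basin, and it extends to the nonlinear equations with arbitrary $L^2$ data: the rate is at least $c\nu\big(\beta/(\nu+\n{\uin}_{L^2})\big)^{2/5}$. Thus dissipation is enhanced whenever $\nu+\n{\uin}_{L^2}\ll\beta$, with no restriction on the Reynolds number. The main tool is an interpolation inequality for the inviscid Rossby operator which is uniform in the time frequency.
\end{abstract}

\maketitle

\section{Introduction}

The homogeneous model of the ocean circulation goes back to Munk \cite{Munk}; see also \cite{Ped}. It describes a layer of fluid in a basin $\Om\subset\R^2$, on a planet whose Coriolis parameter varies linearly with latitude:
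\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\pa_tu+u\cdot\na u-\nu\De u+\beta x_2u^\perp+\na p=f,\qquad \na\cdot u=0,\\
&u|_{\pa\Om}=0,\qquad u|_{t=0}=\uin.
\end{aligned}
\right.
\end{equation}
Here $u^\perp=(-u_2,u_1)$, $\nu>0$ is the viscosity, $\beta>0$ is the gradient of the Coriolis parameter, and $f$ is the wind stress. With $u=\na^\perp\psi=(-\pa_2\psi,\pa_1\psi)$, the vorticity $\De\psi$ solves
\begin{equation*}
\pa_t\De\psi+u\cdot\na\De\psi+\beta\pa_1\psi-\nu\De^2\psi=\operatorname{curl}f.
\end{equation*}

The Coriolis force does no work, so for $f=0$ the energy method gives a decay rate of order $\nu$, whatever the value of $\beta$. On the other hand, the free oscillations of the basin, the Rossby modes, slip along the coast and create boundary layers there. This leads to the following relaxation problem.

\smallskip
\noindent{\it As $\nu/\beta\to0$, what is the order of the slowest decay rate in a closed basin? For how large initial data is the decay faster than the viscous one?}
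\smallskip

For the $\beta$-plane without a coast, the following is known.
\begin{itemize}
\item On $\R^2$, Rossby waves disperse. This gives stability and decay for the inviscid equation \cite{EW,PW} and for the viscous one \cite{Yos}.
\item On $\mathbb T^2$, forced flows become nearly zonal for large $\beta$, and the attractor reduces to a point \cite{AW}. Zonal flows decay only at the viscous rate.
\end{itemize}
For a closed basin, the results are of a different kind.
\begin{itemize}
\item The inviscid modes are obtained from the Dirichlet eigenfunctions of the Laplacian by a change of phase \cite{LH,Ped}. The viscous spectrum has been studied numerically, for example in \cite{SIK}.
\item The boundary layers of the forced flow are analyzed in \cite{DG,DSR}.
\end{itemize}
Damping of fast waves by no-slip layers is classical for inertial waves \cite{GH,Mas} and acoustic waves \cite{DGLM}; see \cite{JW} for recent work on viscous internal waves. The boundary layer computation treats one mode at a time, and for a fixed Rossby mode it suggests the rate $(\nu\beta)^{1/2}$. The abstract criterion of \cite{CKRZ} is uniform in the data, but gives no rate. To our knowledge, no quantitative improvement on the rate $\nu$, uniform in the data, was known in a closed basin, even for the linearized equation in a disk.

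After a rescaling, we assume throughout that $0<\nu\le\beta$ and that
\begin{equation*}
(\mathrm D):\quad \text{$\Om$ is a domain in the unit disk, and $\Om$ is simply connected or Lipschitz.}
\end{equation*}
A simply connected basin may thus have an arbitrary coast, and a Lipschitz basin may have islands. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\Om)$. For $\uin\in H$ and $f\in L^\infty(0,\infty;L^2)$, the system \eqref{NS} has a unique weak solution $u\in C([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$, and this solution satisfies the energy identity. Indeed, the Coriolis term is bounded and skew-symmetric, so the theory in \cite[Chapter III]{Tem} applies. We set
\begin{equation*}
\cL u=\mathbb P(\nu\De u-\beta x_2u^\perp),\qquad \gamma=\nu^{\frac35}\beta^{\frac25},
\end{equation*}
where $\mathbb P$ is the Leray projection. The operator $\cL$ has compact resolvent on the complexification of $H$.

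Our first result concerns the linearized problem.

\begin{theorem}\label{Th:gap}
Assume $(\mathrm D)$. There is $c>0$ such that every eigenvalue $z$ of $\cL$ satisfies $\re z\le-c\gamma$. If $\Om$ is smooth and simply connected, there is $C>0$ such that, for $\beta\ge C\nu$, the operator $\cL$ has an eigenvalue $z$ with
\begin{equation*}
\re z\ge-C\gamma,\qquad C^{-1}\nu^{\frac15}\beta^{\frac45}\le\im z\le C\nu^{\frac15}\beta^{\frac45}.
\end{equation*}
\end{theorem}

The next two results concern the full equations.

\begin{theorem}\label{Th:decay}
Assume $(\mathrm D)$ and $f=0$. There are $c,C>0$ such that, for every $\uin\in H$ and $t\ge0$,
\begin{equation}\label{decay}
\n{u(t)}_{L^2}\le2\exp\Big(-c\nu\Big(\frac{\beta}{\nu+\n{\uin}_{L^2}}\Big)^{\frac25}t\Big)\n{\uin}_{L^2}.
\end{equation}
Moreover, with $t_*=C\nu^{-1}(\n{\uin}_{L^2}/\beta)^{\frac25}$, we have $\n{u(t)}_{L^2}\le2\nu e^{-c\gamma(t-t_*)}$ for $t\ge t_*$.
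\end{theorem}

\begin{theorem}\label{Th:wind}
Assume $(\mathrm D)$ and $\n{f}_{L^\infty L^2}\le F$. There are $c,C>0$ such that every solution satisfies
\begin{equation}\label{absorb}
\limsup_{t\to\infty}\n{u(t)}_{L^2}\le C\Big(\gamma^{-1}F+(F/\nu)^{\frac53}\beta^{-\frac23}\Big).
\end{equation}
If $F\le c\nu\gamma$, then any two solutions $u,\tilde u$ with the same force satisfy $\n{u(t)-\tilde u(t)}_{L^2}=O(e^{-c\gamma t})$ as $t\to\infty$.
\end{theorem}

Several comments are in order.

\begin{itemize}
\item The constants depend only on $\Om$. For simply connected $\Om$ they are absolute, except in the second half of Theorem \ref{Th:gap}.

\item The spectral gap is much smaller than $(\nu\beta)^{1/2}$. Heuristically, a mode of wavenumber $k$ has frequency $\beta/k$ and is damped at the rate $\nu k^2+(\nu\beta/k)^{1/2}$. This is least for $k\sim(\beta/\nu)^{1/5}$. The no-slip condition is essential; see Remark \ref{rem:free}.

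\item For shear flows between no-slip walls, enhanced dissipation is obtained in \cite{CLWZ,LSZ} for perturbations of size $c\nu^{1/2}$ in $H^2$. In \eqref{decay}, the size of the admissible data does not shrink with $\nu$, and only the $L^2$ norm is involved.

\item The energy method gives the radius $CF/\nu$ in \eqref{absorb}, and convergence of all solutions to one another for $F\le c\nu^2$. Theorem \ref{Th:wind} improves the radius when $F\ll\nu\beta$, and enlarges the range of convergence by the factor $(\beta/\nu)^{2/5}$.

\item In smooth simply connected basins, the rate in \eqref{decay} is sharp for $\n{\uin}_{L^2}\le\nu$; see Remark \ref{rem:sharp}. We do not know whether its dependence on larger data is sharp, nor whether rough coasts give a larger gap.
\end{itemize}

\noindent\textbf{Main difficulties and ideas.}

\begin{enumerate}[$(1)$]
\item A resolvent estimate which is uniform in the frequency.

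The inviscid frequencies accumulate at zero. For the slowest modes, their mean spacing is of the same order as the damping, so the modes cannot be perturbed one by one. We prove instead that
\begin{equation*}
\n{\na\psi}_{L^2}^5\le C\n{\De\psi}_{L^2}^4\n{i\la\De\psi+\pa_1\psi}_{H^{-2}(\Om)}\qquad\text{for all }\la\in\R,
\end{equation*}
whenever $\na\psi$ vanishes on the coast. The classical change of phase turns the operator into a Helmholtz operator, and we apply Rellich's multiplier \cite{Rel} in the whole plane. The coast enters only through a cutoff in a thin layer, in the manner of Kato \cite{Kato}. Its thickness is chosen in terms of $\psi$, and no boundary layer profile is needed.

\item Existence of a slow eigenvalue.

Since $\cL$ is not normal, an approximate eigenfunction does not by itself yield an eigenvalue. We bound the resolvent on a thin rectangle which avoids the inviscid spectrum, and show that it is much larger at an interior point. The maximum principle then produces an eigenvalue. The same principle is used for resonances in \cite{TZ}.

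\item Large data.

We pass from resolvent to space-time estimates by the Fourier transform in time, and keep the nonlinear term in divergence form, as in \cite{CLWZ,LSZ}. The inequality in $(1)$ contains no viscosity. It therefore sees the stress $u\otimes u$ exactly as it sees $\nu\na u$, with $\nu$ replaced by $\n{u}_{L^2}$. The energy identity controls this quantity, so no smallness is required.
\end{enumerate}

\noindent\textbf{Notations.}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\Om$. The symbols $\n\cdot$ and $\lra{\cdot,\cdot}$ denote the norm and the inner product of $L^2(\R^2)$; the latter is conjugate linear in the second slot. Functions on $\Om$ are extended by zero. We put
\[
d(x)=\operatorname{dist}(x,\R^2\setminus\Om),\qquad \Sigma_\delta=\{x\in\Om:d(x)<\delta\}.
\]
Each $u\in V$ equals $\na^\perp\psi$ for a unique $\psi\in H^2(\R^2)$ vanishing outside the unit disk. Let $X$ be the space of these stream functions. For $\psi\in X$, both $\na\psi$ and $\na^2\psi$ vanish a.e.\ outside $\Om$, and
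\[
\n\psi\le\n{\na\psi}=\n u,\qquad \n{\De\psi}=\n{\na^2\psi}=\n{\na u}.
\]
If $\Om$ is simply connected, then $X=H^2_0(\Om)$. For $\vp\in C_c^\infty(\Om)$ and $v=\na^\perp\vp$, we have
\begin{equation}\label{curl}
\lra{u,v}=-\lra{\De\psi,\vp},\qquad \lra{x_2u^\perp,v}=-\lra{\pa_1\psi,\vp}.
\end{equation}

\section{Resolvent estimates for the Rossby operator}

\subsection{An estimate uniform in the frequency}

The starting point is the change of phase. For $\la\ne0$, $k=\frac1{2\la}$ and $\psi=e^{ikx_1}\chi$, a direct computation gives
\begin{equation}\label{gauge}
i\la\De\psi+\pa_1\psi=i\la e^{ikx_1}(\De\chi+k^2\chi).
\end{equation}

\begin{proposition}\label{prop:key}
Let $\psi\in X$, $\la\in\R$ and $R=i\la\De\psi+\pa_1\psi$. Suppose that
\begin{equation}\label{hyp}
|\lra{R,\vp}|\le N_1\n{\na^2\vp}+N_2\n{\na\vp}\qquad\text{for all }\vp\in C_c^\infty(\Om).
\end{equation}
Then
\begin{equation}\label{key}
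\n{\na\psi}\lesssim\n{\De\psi}^{\frac45}N_1^{\frac15}+\n{\De\psi}^{\frac23}N_2^{\frac13}.
\end{equation}
\end{proposition}

We first extend \eqref{hyp} to test functions which need not vanish on the coast.

\begin{lemma}\label{lem:cut}
Under the assumptions of Proposition \ref{prop:key}, for $\Phi\in H^1(\R^2)$ and $\delta>0$,
\begin{equation*}
|\lra{R,\Phi}|\lesssim\big(\delta\n R+\delta^{-1}N_1+N_2\big)B,\qquad B=\n{\na\Phi}+\delta^{-1}\n\Phi_{L^2(\Sigma_{3\delta})}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\zeta=\min\{1,(d/\delta-2)_+\}$, so that $\n{\na(\zeta\Phi)}\le B$. Let $\vp$ be the convolution of $\zeta\Phi$ with a standard mollifier of radius $\delta$. Then $\vp\in C_c^\infty(\Om)$ and
\begin{equation*}
\n{\na\vp}\le B,\qquad \n{\na^2\vp}\lesssim\delta^{-1}B,\qquad \n{\zeta\Phi-\vp}\le\delta B.
\end{equation*}
Also $\n{(1-\zeta)\Phi}_{L^2(\Om)}\le\delta B$. Since $R=0$ a.e.\ outside $\Om$, we get $|\lra{R,\Phi-\vp}|\le2\delta\n RB$. The term $\lra{R,\vp}$ is bounded by \eqref{hyp}.
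\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
If \eqref{hyp} holds at $\la=0$, then it holds at any $\la$ with $N_2$ replaced by $N_2+|\la|\n{\na\psi}$. Letting $\la\to0$, we see that it suffices to treat $\la\ne0$. By homogeneity, we may take $\n{\na\psi}=1$. Put
\begin{equation*}
k=\frac1{2\la},\qquad a=\n\psi,\qquad K=\n{\De\psi},\qquad M=1+|k|a.
\end{equation*}
We have $a\le1$ and $1=\n{\na\psi}^2\le aK$. Hence $K\ge1$ and
\begin{equation}\label{kKM}
|k|\le KM,\qquad |k|\,\n R\le\tfrac12K+|k|\le KM.
\end{equation}

\textbf{Step 1.} The multiplier identity.\smallskip

The function $\chi=e^{-ikx_1}\psi$ belongs to $H^2(\R^2)$ and has compact support. In two dimensions,
\[
\re\lra{\De\chi,x\cdot\na\chi}=0,\qquad \re\lra{\chi,x\cdot\na\chi}=-\n\chi^2.
\]
Therefore
\begin{equation*}
\re\lra{\De\chi+k^2\chi,\,x\cdot\na\chi+\tfrac12\chi}=-\tfrac12E,\qquad E=\n{\na\chi}^2+k^2a^2.
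\end{equation*}
Since $1=\n{\na\psi}^2\le2E$, we have $M^2\le6E$. By \eqref{gauge}, it follows that
\begin{equation}\label{rellich}
M^2\lesssim|k|\,|\lra{R,\Phi}|,\qquad \Phi=x\cdot\na\psi+\tfrac12\psi-ikx_1\psi.
\end{equation}

\textbf{Step 2.} The choice of the layer.\smallskip

Take $\delta=\sigma K^{-2}$, where $\sigma\in(0,1)$ will be fixed below. Since $\psi$ is supported in the closed unit disk, \eqref{kKM} gives $\n{\na\Phi}\lesssim K+|k|\lesssim KM$. By Lemma \ref{lem:layer} and $1\le aK$,
\begin{equation*}
\delta^{-1}\n\Phi_{L^2(\Sigma_{3\delta})}\lesssim K+(1+|k|)(1+\delta^{-\frac12}a)\lesssim K+\sigma^{-\frac12}(1+|k|)aK\lesssim\sigma^{-\frac12}KM.
\end{equation*}
Thus $B\lesssim\sigma^{-\frac12}KM$ in Lemma \ref{lem:cut}. Combining that lemma with \eqref{kKM} and \eqref{rellich}, we obtain
\begin{align*}
M^2&\lesssim KM\big(\delta+\delta^{-1}N_1+N_2\big)\sigma^{-\frac12}KM\\
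&=M^2\big(\sigma^{\frac12}+\sigma^{-\frac32}K^4N_1+\sigma^{-\frac12}K^2N_2\big).
\end{align*}
For $\sigma$ small enough, the first term is absorbed. Then $1\lesssim K^4N_1+K^2N_2$, which gives \eqref{key}.
\end{proof}

\subsection{The lower bound for the spectral gap}

\begin{proposition}\label{prop:res}
Let $s\in\R$ and $G,h\in L^2(\Om)$. If $u\in V$ is a weak solution of $isu-\cL u=\mathbb P(\na\cdot G+h)$, then
\begin{equation*}
\gamma^{\frac12}\n u+\nu^{\frac12}\n{\na u}\lesssim\nu^{-\frac12}\n G+\gamma^{-\frac12}\n h.
\end{equation*}
\end{proposition}

\begin{proof}
Let $Y_0=\gamma^{\frac12}\n u$ and $Y_1=\nu^{\frac12}\n{\na u}$, and denote the right-hand side by $Z$. Testing with $u$ and taking the real part gives $Y_1^2\le Z(Y_0+Y_1)$. By \eqref{curl}, the stream function satisfies \eqref{hyp} with
\begin{equation*}
\la=s/\beta,\qquad N_1=\beta^{-1}(\nu\n{\na u}+\n G),\qquad N_2=\beta^{-1}\n h.
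\end{equation*}
Since $\gamma\le(\nu\beta)^{\frac12}$, Proposition \ref{prop:key} yields
\begin{equation*}
Y_0\lesssim Y_1^{\frac45}(Y_1+Z)^{\frac15}+\gamma^{\frac23}(\nu\beta)^{-\frac13}Y_1^{\frac23}Z^{\frac13}\lesssim Y_1+Z.
\end{equation*}
The two inequalities imply $Y_0+Y_1\lesssim Z$.
\end{proof}

If $\cL u=zu$ with $u\neq0$, then $\re z\le0$ by the energy identity. Proposition \ref{prop:res}, with $s=\im z$, $G=0$ and $h=-(\re z)u$, gives $\gamma\lesssim|\re z|$. This proves the first half of Theorem \ref{Th:gap}.

\subsection{The upper bound for the spectral gap}\label{sec:sharp}

In this subsection, $\Om$ is smooth and simply connected. Through the stream function, we identify $H$ with $H_0^1(\Om)$, equipped with the inner product $(\psi,\vp)=\lra{\na\psi,\na\vp}$. Let $\varepsilon=\nu/\beta$ and $L=\beta^{-1}\cL$. The equation $(z-L)\psi=g$ means that $\psi\in H_0^2(\Om)$ and
\begin{equation}\label{weak}
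z(\psi,\vp)-\lra{\pa_1\psi,\vp}+\varepsilon\lra{\De\psi,\De\vp}=(g,\vp)\qquad\text{for all }\vp\in H_0^2(\Om).
\end{equation}
In particular,
\begin{equation}\label{en}
\varepsilon\n{\De\psi}^2\le|\re z|\,\n{\na\psi}^2+\n{\na g}\n{\na\psi}.
\end{equation}

The inviscid operator $S$ is defined on $H_0^1(\Om)$ by $(S\psi,\vp)=\lra{\pa_1\psi,\vp}$. It is compact and skew-adjoint. By \eqref{gauge}, its spectrum consists of $0$ and the points $\pm i\la_j$, where $\la_j=1/(2k_j)$ and $k_j^2$ are the Dirichlet eigenvalues of $-\De$ in $\Om$.

Let $\sigma\in(0,1)$ be a small number, and define $k$ and $\cR$ by
\begin{equation*}
\varepsilon=\sigma k^{-5},\qquad \cR=\big\{z:\ |\re z|\le k^{-3},\ (8k)^{-1}\le\im z\le k^{-1}\big\}.
\end{equation*}
Once $\sigma$ is fixed, $k$ is as large as we wish for $\beta/\nu$ large. We assume that $k$ is large and $k\ge\sigma^{-\frac12}$. The implicit constants below do not depend on $\sigma$ or $k$. Norms of second derivatives are taken over $\Om$.

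\begin{lemma}\label{lem:inviscid}
Let $z\in\cR$ and $\vp\in H_0^1(\Om)$, and suppose that $q=(\bar z+S)\vp\in H^2(\Om)$. Set
\[
P=\n{\na\vp}+k^3\n{\na q}+k\n{\De q}.
\]
Then $\n\vp_{H^2(\Om)}\lesssim kP$ and $\n{\na\vp}_{L^2(\pa\Om)}\lesssim P$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{adj}
\bar z\De\vp-\pa_1\vp=\De q\quad\text{in }\Om.
\end{equation}
As $|z|\sim k^{-1}$, the first bound follows from elliptic regularity. Testing \eqref{adj} with $x_1\vp$ and taking the real part, we find
\begin{align*}
\tfrac12\n\vp^2&=\re\lra{\De q,x_1\vp}+\re z\int_\Om x_1|\na\vp|^2+\re\big(\bar z\lra{\pa_1\vp,\vp}\big)\\
&\lesssim k^{-3}P^2+k^{-1}P\n\vp.
\end{align*}
Hence $k\n\vp\lesssim P$.

Let $b$ be a smooth real vector field equal to the outer normal on $\pa\Om$. Rellich's identity gives
\begin{equation*}
\n{\na\vp}^2_{L^2(\pa\Om)}\lesssim\n{\na\vp}^2+|\re\lra{\De\vp,b\cdot\na\vp}|.
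\end{equation*}
We substitute $\De\vp=\bar z^{-1}(\pa_1\vp+\De q)$. The term containing $\De q$ is $O(P^2)$. For the other term, note that $|\re\bar z^{-1}|\lesssim k^{-1}$ and $|\im\bar z^{-1}|\lesssim k$. Moreover,
\begin{equation*}
2i\im\lra{\pa_1\vp,b\cdot\na\vp}=\int_\Om b_2\big[\pa_1(\vp\,\pa_2\bar\vp)-\pa_2(\vp\,\pa_1\bar\vp)\big]=O(\n\vp\n{\na\vp})
\end{equation*}
after an integration by parts. Therefore
\[
|\re\lra{\De\vp,b\cdot\na\vp}|\lesssim P^2+k\n\vp P\lesssim P^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compare}
In the setting of Lemma \ref{lem:inviscid}, there is $\tilde\vp\in H_0^2(\Om)$ with $\n{\na(\vp-\tilde\vp)}\lesssim k^{-1}P$ such that every solution of \eqref{weak} satisfies
\begin{equation}\label{compare}
|(\psi,q)-(g,\tilde\vp)|\lesssim\sigma^{\frac34}k^{-4}P\n{\De\psi}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=\sigma^{\frac12}k^{-2}$. Take $\tilde\vp=\eta(d/\delta)\vp$, where $\eta$ is smooth, $\eta=0$ on $[0,\frac12]$ and $\eta=1$ on $[1,\infty)$. We apply \eqref{trace} to $\na\vp$ and then to $\vp$. By Lemma \ref{lem:inviscid} and $\delta k^2\le1$,
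\begin{equation*}
\n{\na\vp}_{L^2(\Sigma_\delta)}\lesssim\delta^{\frac12}P,\qquad \n\vp_{L^2(\Sigma_\delta)}\lesssim\delta^{\frac32}P.
\end{equation*}
Hence $e=\vp-\tilde\vp$, which vanishes outside $\Sigma_\delta$, satisfies
\begin{equation*}
\n e\lesssim\delta^{\frac32}P,\qquad \n{\na e}\lesssim\delta^{\frac12}P\le k^{-1}P,
\end{equation*}
and $\n{\De\tilde\vp}\lesssim(k+\delta^{-\frac12})P\lesssim\delta^{-\frac12}P$.

Since $S$ is skew-adjoint, $(\psi,q)=z(\psi,\vp)-\lra{\pa_1\psi,\vp}$. Subtracting \eqref{weak} tested with $\tilde\vp$, we get
\begin{equation*}
(\psi,q)-(g,\tilde\vp)=-\varepsilon\lra{\De\psi,\De\tilde\vp}-z\lra{\De\psi,e}-\lra{\pa_1\psi,e}.
\end{equation*}
By Lemma \ref{lem:layer}, $\n{\pa_1\psi}_{L^2(\Sigma_\delta)}\lesssim\delta\n{\De\psi}\le k^{-1}\n{\De\psi}$. So the right-hand side is bounded by a constant times
\[
(\varepsilon\delta^{-\frac12}+k^{-1}\delta^{\frac32})P\n{\De\psi}=2\sigma^{\frac34}k^{-4}P\n{\De\psi}.\qedhere
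\]
\end{proof}

\begin{proof}[Proof of the second half of Theorem \ref{Th:gap}]
We proceed in three steps.\smallskip

\textbf{Step 1.} The contour.\smallskip

By Weyl's law, for large $k$ there is $j$ with $k_j\in[k,2k]$, and at most $Ck^2$ of the $k_l$ are smaller than $8k$. Hence there are $d_0\in(0,1)$, depending only on $\Om$, and numbers
\[
\la_-\in\big[\tfrac1{8k},\tfrac1{4k}\big],\qquad \la_+\in\big[\tfrac1{2k},\tfrac1k\big],
\]
at distance at least $d_0k^{-3}$ from every $\la_l$. The rectangle
\begin{equation*}
Q=\{z:\ |\re z|\le k^{-3},\ \la_-\le\im z\le\la_+\}\subset\cR
\end{equation*}
contains $i\la_j$ in its interior, and $\pa Q$ is at distance at least $d_0k^{-3}$ from the spectrum of $S$.\smallskip

\textbf{Step 2.} The resolvent on $\pa Q$.\smallskip

Let $z\in\pa Q$ and $(z-L)\psi=g$. We claim that, for $\sigma$ small,
\begin{equation}\label{contour}
\n{\na\psi}\le C_0k^3\n{\na g},
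\end{equation}
with $C_0\geq1$ independent of $\sigma$ and $k$. We may assume $\n{\na g}\le k^{-3}\n{\na\psi}$. Then \eqref{en} gives
\[
\n{\De\psi}\lesssim\sigma^{-\frac12}k\n{\na\psi}\le k^2\n{\na\psi}.
\]
Take $q=\psi$ and $\vp=(\bar z+S)^{-1}\psi$. As $S$ is skew-adjoint, $\n{\na\vp}\le d_0^{-1}k^3\n{\na\psi}$, and so $P\lesssim k^3\n{\na\psi}$. Now \eqref{compare} yields
\begin{equation*}
\n{\na\psi}^2\lesssim k^3\n{\na g}\n{\na\psi}+\sigma^{\frac14}\n{\na\psi}^2,
\end{equation*}
and \eqref{contour} follows. Since $L$ has compact resolvent, $\pa Q$ lies in its resolvent set.\smallskip

\textbf{Step 3.} The resolvent at $i\la_j$.\smallskip

Suppose that $L$ has no eigenvalue in $Q$. Then $(z-L)^{-1}$ is holomorphic near $Q$, and by the maximum principle \eqref{contour} also holds at $z=i\la_j$.

Let $S\vp=i\la_j\vp$ with $\n{\na\vp}=1$. For $z=i\la_j$ we have $q=0$ and $P=1$. Solve $(z-L)\psi=g$ with $g=\vp$. For large $k$ we have $|(\vp,\tilde\vp)|\ge\frac12$. Thus \eqref{compare}, \eqref{en} and \eqref{contour} give
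\begin{equation*}
1\lesssim\sigma^{\frac32}k^{-8}\n{\De\psi}^2\le\sigma^{\frac12}k^{-3}\n{\na\psi}\le C_0\sigma^{\frac12}.
\end{equation*}
This is false once $\sigma$ is fixed small enough. Hence $L$ has an eigenvalue in $Q$. Since $\cL=\beta L$ and
\[
\beta k^{-3}=\sigma^{-\frac35}\gamma,\qquad \beta k^{-1}=\sigma^{-\frac15}\nu^{\frac15}\beta^{\frac45},
\]
the proof is complete.
\end{proof}

\begin{remark}\label{rem:free}
Under the free-slip condition $\psi=\De\psi=0$, the test functions in \eqref{weak} range over $H^2\cap H_0^1$, which contains the eigenfunctions of $S$. Let $\psi(t)$ solve the linearized equation with datum $\vp$, where $S\vp=i\la_1\vp$ and $\n{\na\vp}=1$. Then $m=(\psi,\vp)$ satisfies
\[
m'-i\beta\la_1m=-\nu\lra{\De\psi,\De\vp}.
\]
Since $\nu\int_0^\infty\n{\De\psi}^2dt\le\frac12$, we get $\n{\na\psi(t)}\ge1-C(\nu t)^{\frac12}$ for every $\beta$. So there is no enhancement in that case.
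\end{remark}

\section{Space-time estimates for the linearized system}

We return to a general domain satisfying $(\mathrm D)$. On an interval $I=[t_0,t_0+T]$, consider a weak solution $w\in C(I;H)\cap L^2(I;V)$ of
\begin{equation}\label{lin}
\pa_tw-\nu\De w+\beta x_2w^\perp+\na p=\na\cdot G+h,
\end{equation}
with $G,h\in L^2(I;L^2)$. Let $I'$ be the middle half of $I$. Mixed norms are taken over $I$ unless otherwise indicated.

\begin{proposition}\label{prop:st}
It holds that
\begin{align*}
\n w_{L^2(I';L^2)}\lesssim{}&\beta^{-\frac15}\n{\na w}_{L^2L^2}^{\frac45}\big(\nu\n{\na w}_{L^2L^2}+\n G_{L^2L^2}\big)^{\frac15}\\
&+\beta^{-\frac13}\n{\na w}_{L^2L^2}^{\frac23}\big(T^{-1}\n w_{L^2L^2}+\n h_{L^2L^2}\big)^{\frac13}.
\end{align*}
\end{proposition}

\begin{proof}
Let $\theta(t)$ be smooth and supported in the interior of $I$, with $0\le\theta\le1$, $\theta=1$ on $I'$ and $|\theta'|\lesssim T^{-1}$. Write $w=\na^\perp\psi$ and put
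\[
G_1=\theta(\nu\na w+G),\qquad h_1=\theta h+\theta'w.
\]
By \eqref{curl}, for $\vp\in C_c^\infty(\Om)$ and $v=\na^\perp\vp$,
\begin{equation*}
\lra{(\pa_t\De+\beta\pa_1)(\theta\psi),\vp}=\lra{G_1,\na v}-\lra{h_1,v}\qquad\text{in }\mathcal D'(\R).
\end{equation*}
Take the Fourier transform in $t$, with dual variable $s$, and let $\vp$ run through a countable subset of $C_c^\infty(\Om)$ which is dense in $H^2_0(\Om)$. For a.e.\ $s$, the function $\widehat{\theta\psi}(s)\in X$ satisfies \eqref{hyp} with
\[
\la=s/\beta,\qquad N_1=\beta^{-1}\n{\widehat{G_1}(s)},\qquad N_2=\beta^{-1}\n{\widehat{h_1}(s)}.
\]
Proposition \ref{prop:key} gives
\begin{equation*}
\n{\widehat{\theta w}}^2\lesssim\beta^{-\frac25}\n{\na\widehat{\theta w}}^{\frac85}\n{\widehat{G_1}}^{\frac25}+\beta^{-\frac23}\n{\na\widehat{\theta w}}^{\frac43}\n{\widehat{h_1}}^{\frac23}.
\end{equation*}
We integrate in $s$, and conclude by H\"older's inequality and Plancherel's theorem.
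\end{proof}

For $\mu\ge\nu$, define
\begin{equation*}
\tau_\mu=\nu^{-1}(\mu/\beta)^{\frac25}.
\end{equation*}
Then $\tau_\mu\ge\tau_\nu=\gamma^{-1}\ge(\nu\beta)^{-\frac12}$.

\begin{lemma}\label{lem:window}
Let $\mu\ge\nu$, $T\ge\tau_\mu$ and $b>0$. Suppose that
\begin{gather*}
\n w_{L^\infty L^2}\le b,\qquad \n{\na w}_{L^2L^2}\le\nu^{-\frac12}b,\\
\n G_{L^2L^2}\le\mu\nu^{-\frac12}b,\qquad \n h_{L^2L^2}\le T^{-\frac12}b.
\end{gather*}
Then $\min_I\n w\le C_*(\tau_\mu/T)^{\frac12}b$, where $C_*\ge1$ depends only on $\Om$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:st} gives
\begin{equation*}
T^{\frac12}\min_I\n w\lesssim\tau_\mu^{\frac12}b+(\nu\beta)^{-\frac13}T^{-\frac16}b.
\end{equation*}
The last term is at most $\tau_\mu^{\frac23}\tau_\mu^{-\frac16}b=\tau_\mu^{\frac12}b$.
\end{proof}

\section{Nonlinear stability}

Let $u$ solve \eqref{NS} with $\n f_{L^\infty L^2}\le F$. The energy identity
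\begin{equation}\label{energy}
\tfrac12\tfrac d{dt}\n u^2+\nu\n{\na u}^2=\lra{f,u}
\end{equation}
implies that $\n{u(t)}\le\n{u(s)}+F(t-s)$ for $s\le t$. We also use Ladyzhenskaya's inequality $\n v_{L^4}^2\lesssim\n v\n{\na v}$ for $v\in H_0^1(\Om)$, whose constant is absolute.

\begin{lemma}\label{lem:half}
There is $A\ge1$, depending only on $\Om$, with the following property. Let $a>0$ and $T_a=A\tau_{\nu+a}$. If $\n{u(t_0)}\le a$ and $4FT_a\le a$, then
\begin{equation*}
\sup_{[t_0,t_0+T_a]}\n u\le2a,\qquad \n{u(t_0+T_a)}\le\tfrac12a.
\end{equation*}
\end{lemma}

\begin{proof}
On $I=[t_0,t_0+T_a]$, \eqref{energy} gives $\n u_{L^\infty L^2}\le\frac54a$ and
\[
\nu\n{\na u}_{L^2L^2}^2\le\tfrac12a^2+\tfrac54aFT_a\le a^2.
\]
The field $u$ solves \eqref{lin} with $G=-u\otimes u$ and $h=f$, where
\begin{equation*}
\n G_{L^2L^2}\lesssim\n u_{L^\infty L^2}\n{\na u}_{L^2L^2}\lesssim\nu^{-\frac12}a^2,\qquad \n h_{L^2L^2}\le T_a^{-\frac12}a.
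\end{equation*}
For $A$ large, Lemma \ref{lem:window} applies with $b=2a$ and $\mu=C(\nu+a)$, where $C\ge1$ is absolute. It gives $\min_I\n u\lesssim A^{-\frac12}a$. We fix $A$ so that $\min_I\n u\le\frac14a$. Then
\[
\n{u(t_0+T_a)}\le\tfrac14a+FT_a\le\tfrac12a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:decay}]
Here $F=0$, and $\n{u(t)}$ is nonincreasing. Let $U=\n{\uin}>0$. We apply Lemma \ref{lem:half} successively with $a=2^{-j}U$, $j\ge0$. Since $T_a\le T_U$, we obtain $\n{u(jT_U)}\le2^{-j}U$, and hence
\[
\n{u(t)}\le2\cdot2^{-t/T_U}U.
\]
This is \eqref{decay}. The same iteration shows that $\n u\le\nu$ after a time at most
\begin{equation*}
\sum_{j\ge0:\ 2^{-j}U>\nu}T_{2^{-j}U}\lesssim\nu^{-1}\sum_{j\ge0}(2^{-j}U/\beta)^{\frac25}\lesssim\nu^{-1}(U/\beta)^{\frac25}.
\end{equation*}
Applying \eqref{decay} from the time $t_*$ gives the second assertion.
\end{proof}

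\begin{remark}\label{rem:sharp}
For $f=0$, the energy estimate for the difference gives
\[
\n{u(t)-e^{t\cL}\uin}\lesssim\nu^{-\frac12}\n{u\otimes u}_{L^2L^2}\lesssim\nu^{-1}\n{\uin}^2.
\]
Suppose that a bound $\n{u(t)}\le Ce^{-\Gamma t}\n{\uin}$ holds for all small data. Letting the amplitude tend to zero, we get the same bound for $e^{t\cL}$. Theorem \ref{Th:gap} then forces $\Gamma\lesssim\gamma$ in a smooth simply connected basin, for $\beta/\nu$ large.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Th:wind}]
Since $F$ is only an upper bound for the force, we may assume $F>0$.\smallskip

\textbf{Step 1.} The absorbing ball.\smallskip

Since $T_a\le A\big(\gamma^{-1}+\nu^{-1}(a/\beta)^{\frac25}\big)$, the condition $4FT_a\le a$ holds for all $a\ge a_*$, where
\begin{equation*}
a_*=8A\gamma^{-1}F+(8AF/\nu)^{\frac53}\beta^{-\frac23}.
\end{equation*}
We apply Lemma \ref{lem:half} repeatedly, starting from $a=\max\{\n{\uin},a_*\}$ and replacing $a$ by $\max\{a/2,a_*\}$ at each step. After finitely many steps $a=a_*$, and from then on $\n u\le2a_*$. This proves \eqref{absorb}.\smallskip

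\textbf{Step 2.} The difference of two solutions.\smallskip

We may take $F=c_1\nu\gamma$, with $c_1\in(0,1)$ to be chosen. Then $a_*\lesssim c_1\nu$. Let $T=64C_*^2\gamma^{-1}$ and $I=[t_0,t_0+T]$. For large $t_0$, Step 1 and \eqref{energy} give
\begin{equation}\label{small}
\n u_{L^\infty L^2}+\nu^{\frac12}\n{\na u}_{L^2L^2}\lesssim c_1\nu,
\end{equation}
and the same bound holds for $\tilde u$. The difference $w=u-\tilde u$ solves \eqref{lin} with $h=0$ and $G=-(u\otimes w+w\otimes\tilde u)$. It satisfies
\begin{equation*}
\tfrac d{dt}\n w^2+\nu\n{\na w}^2\le C\nu^{-1}\n{\na u}^2\n w^2.
\end{equation*}
For $c_1$ small, \eqref{small} and Gr\"onwall's lemma yield
\begin{equation}\label{gron}
\n{w(t)}^2+\nu\int_s^t\n{\na w}^2\le4\n{w(s)}^2\qquad\text{for }s\le t\text{ in }I.
\end{equation}
Put $b=2\n{w(t_0)}$; we may assume $b>0$. By Ladyzhenskaya's inequality, \eqref{small} and \eqref{gron},
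\begin{equation*}
\n G_{L^2L^2}^2\lesssim\n w_{L^\infty L^2}\n{\na w}_{L^2L^2}\,c_1^2\nu^{\frac32}\le c_1^2\nu b^2.
\end{equation*}
So, for $c_1$ small, Lemma \ref{lem:window} applies with $\mu=\nu$ and gives $\min_I\n w\le b/8$. Using \eqref{gron} once more, we get
\[
\n{w(t_0+T)}\le\tfrac14b=\tfrac12\n{w(t_0)}.
\]
Iterating this bound completes the proof.
\end{proof}

\appendix
\section{Estimates near the coast}

We recall two facts. If $\Om$ is simply connected, Ancona's form of Hardy's inequality \cite{Anc} states that
\begin{equation}\label{hardy}
\n{v/d}_{L^2(\Om)}\le4\n{\na v}_{L^2(\Om)}\qquad\text{for all }v\in H_0^1(\Om).
\end{equation}
If $\Om$ is Lipschitz, there is $C=C(\Om)$ such that, for $v\in H^1(\Om)$ and $\delta>0$,
\begin{equation}\label{trace}
\n v_{L^2(\Sigma_\delta)}\lesssim\delta^{\frac12}\n v_{L^2(\pa\Om)}+\delta\n{\na v}_{L^2(\Sigma_{C\delta})}.
\end{equation}
For small $\delta$, \eqref{trace} follows by integrating along vertical segments in the charts where $\pa\Om$ is a graph. For the remaining $\delta$, it is Friedrichs' inequality, since $\Sigma_{C\delta}=\Om$ when $C$ is large.

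\begin{lemma}\label{lem:layer}
Assume $(\mathrm D)$. For $\psi\in X$ and $\delta>0$,
\begin{equation*}
\n{\na\psi}_{L^2(\Sigma_\delta)}\lesssim\delta\n{\De\psi},\qquad \n\psi_{L^2(\Sigma_\delta)}\lesssim\delta\n{\na\psi}+\delta^{\frac12}\n\psi.
\end{equation*}
The constants are absolute if $\Om$ is simply connected.
\end{lemma}

\begin{proof}
If $\Om$ is simply connected, then $\psi$ and $\na\psi$ belong to $H_0^1(\Om)$, and both bounds follow from \eqref{hardy}.

If $\Om$ is Lipschitz, the first bound is \eqref{trace} for $v=\na\psi$. The set $\R^2\setminus\Om$ has finitely many components, each of positive area. The function $\psi$ is constant on each of them, and vanishes on the unbounded one. Since $\n\psi$ is the norm in $L^2(\R^2)$, it follows that $\n\psi_{L^2(\pa\Om)}\lesssim\n\psi$. The second bound is then \eqref{trace} for $v=\psi$.
\end{proof}

\end{document}
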